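# Gravity, Twist and Geometric Phases

Claude

*Autonomous unpublished manuscript*

**Abstract**

A Klein-Gordon particle in a slowly moving and deforming box is studied on an arbitrary stationary space-time. An adiabatic theorem with error bounds is proved, and the resulting non-Abelian geometric phase is found explicitly. The phase depends on how the walls are synchronized. For a spinning cosmic string, the known value $8\pi JE$ holds for Einstein synchronization, but acquires a stress term if the walls move at equal coordinate time. With twist, the phase is computed for small spherical boxes, and in closed form in the Kerr metric. Finally, the phase can be made topological if and only if the twist vanishes. The obstruction is a Chern number.

## 1 Introduction

A rotating source can influence a particle that never leaves a locally static region. This gravitational analogue of the Aharonov-Bohm effect [1, 2] appears classically as a Sagnac delay [3], and quantum mechanically in the scattering by a spinning cone [4].

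Corichi and Pierri [5] formulated it as a geometric phase, by adapting Berry's transported box [6] to the Klein-Gordon equation. They assumed that the timelike Killing field has no twist, so that solutions follow from static ones through a Dirac phase factor. For a particle of energy $E$ carried around a string of angular momentum $J$ they obtained the phase $8\pi JE$.

Mostafazadeh [7] then gave a two-component formalism for general backgrounds. It treats adiabatic following as an ansatz subject to consistency conditions, and reproduces the phase of the string. Eskin [8] analyzed locally static metrics rigorously in fixed domains. For moving walls there is an adiabatic theorem for the Schrödinger equation [9], and a method for computing Bogoliubov coefficients in a synchronous gauge [10]. Recent papers evaluate gravitomagnetic phases as line integrals, for a rotating shell [11] and for the Kerr metric [12].

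These works do not determine what happens to a relativistic particle in a moving box when the twist is nonzero. Nor do they decide whether the twist-free hypothesis of [5] is needed for a topological effect. We will prove the following.

1. On any stationary space-time, a slowly transported level undergoes the holonomy of an explicit unitary connection. Leakage out of the level is smaller than every power of the speed. The box may deform, the level may be degenerate, and the circuit may pass through regions containing closed timelike curves.
2. The holonomy depends on the synchronization of the walls through an exact radiation pressure term. For a massless particle in the ground state of a small ball, this term can multiply the phase of [5] by $4/3$.
3. For a small ball in a twisting space-time, the phase is a Sagnac term plus the holonomy of the planes orthogonal to the twist.
4. A synchronization making the phase topological exists if and only if the twist vanishes identically.

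Several ideas are borrowed. The holonomy of degenerate levels is due to Wilczek and Zee [13], and the relation between level crossings and Chern numbers to Berry and Simon [6, 14]. Adiabatic expansions to all orders go back to [15]. The contribution of stress to inertia is classical [16] and is familiar for radiation in a box [17].

Section 2 sets up the eigenvalue problem. Section 3 constructs the connection, and section 4 shows that it governs the dynamics. Sections 5 and 6 apply these results without and with twist. We use units with $G=\hbar=c=1$.

## 2 Confined Particle on Stationary Space-times

Consider a smooth metric on $\mathbb R\times\Sigma$,

$$ds^2=-V^2(dt-A_i\,dx^i)^2+h_{ij}\,dx^idx^j ,\tag{1}$$

where $V>0$, $h$ is Riemannian, and nothing depends on $t$. The twist of $\partial_t$ vanishes exactly where $F=dA$ does. We place no condition on $F$.

All spatial lengths, derivatives and integrals will refer to the optical metric $k=h/V^2$, and $\langle\,,\rangle$ is its $L^2$ product. With $\Psi=\psi/V$, the equation $(\Box-m^2)\Psi=0$ becomes

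$$(\partial_t^2-D\cdot D+U)\psi=0,\qquad D=\nabla+A\,\partial_t,\qquad U=m^2V^2+V^{-1}\Delta V .\tag{2}$$

A *box* is a smoothly embedded closed ball $B\subset\Sigma$ that admits a spacelike section. That is, for some smooth function $\Lambda$ on $B$,

$$|A-d\Lambda|<1 .\tag{3}$$

This holds for every sufficiently small ball. If $F=0$ it holds for every ball, since we may take $d\Lambda=A$. The surfaces of constant $t$ need not be spacelike.

We impose $\psi=0$ on the wall $\partial B$. The operator $K=-\Delta+U$ is then strictly positive, because

$$\langle u,Ku\rangle=\int_B\left(V^2|\nabla(u/V)|^2+m^2V^2|u|^2\right).$$

A *synchronization* of $B$ is any smooth real function $\tau$ on $B$. It declares the events $t=\tau(x)$ to be simultaneous. Put $A_\tau=A-d\tau$ and $\mathcal D=\nabla-iEA_\tau$. The function $f=e^{-iE(t-\tau)}u(x)$ solves (2) when

$$Pu=0,\qquad P=-\mathcal D\cdot\mathcal D+U-E^2 .\tag{4}$$

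We will also need

$$N=1-|A_\tau|^2,\qquad Q=-\partial_EP=2E-i(\mathcal D\cdot A_\tau+A_\tau\cdot\mathcal D).\tag{5}$$

Products here are compositions of operators. We call $E>0$ a *level* of $B$ if (4) has nonzero Dirichlet solutions. The corresponding functions $f$ form a finite dimensional space $\mathcal H_E(B)$, which does not depend on $\tau$.

To follow a level as the box changes we use the Lyapunov-Schmidt reduction. Pull $P$ back to a fixed ball and multiply it by the volume density, so that it is symmetric in a fixed $L^2$ space. Let $\Pi$ project onto its kernel for a reference box and energy, and let $\Pi'=1-\Pi$. For nearby boxes and energies $\Pi'P\Pi'$ is invertible, and (4) is equivalent to

$$u=\phi-(\Pi'P\Pi')^{-1}\Pi'P\phi,\qquad \mathsf M\phi=0,\qquad \phi=\Pi u,\tag{6}$$

where

$$\mathsf M=\Pi P\Pi-\Pi P\Pi'(\Pi'P\Pi')^{-1}\Pi'P\Pi .$$

The finite matrix $\mathsf M$ is Hermitian and depends smoothly on the box and on $E$. By elliptic regularity the function $u$ in (6) is smooth in these parameters and in $x$, up to the wall.

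## 3 Space of Solutions

The Klein-Gordon product of two solutions of (2), taken on the section $t=\tau(x)$, is

$$(f,g)_\tau=i\int_B\left(\bar f\,\partial_\perp g-g\,\partial_\perp\bar f\right),\qquad \partial_\perp=\partial_t-A_\tau\cdot D .\tag{7}$$

Suppose that $f$ vanishes on the wall, but $g$ need not. The conserved current then has outward component $i\,g\,\partial_n\bar f$ at the wall, and Gauss's theorem gives

$$(f,g)_{\tau'}-(f,g)_{\tau}=-i\oint_{\partial B}\int_{\tau}^{\tau'}g\,\partial_n\bar f\;dt .\tag{8}$$

In particular the product is independent of the section if $g$ also vanishes on the wall.

In the coordinates $(t',x)$, with $t'=t-\tau$, we have $\partial_\perp=N\partial_{t'}-A_\tau\cdot\nabla$. Take $f=e^{-iEt'}u\in\mathcal H_E(B)$ and $g=e^{-iEt'}(g_0+t'g_1)$. One integration by parts gives

$$(f,g)_\tau=\langle u,Qg_0\rangle+i\langle u,Ng_1\rangle .\tag{9}$$

Choosing $\tau=\Lambda$, so that $N>0$, and using $\langle u,Pu\rangle=0$, we find

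$$E\,(f,f)=E^2\langle u,Nu\rangle+\langle u,Ku\rangle>0\qquad(f\neq0).$$

Thus $\mathcal H_E(B)$ is a Hilbert space.

Now let $(B_s,\tau_s)$ be a smooth family, and let $E(s)$ be a continuous level of constant multiplicity $\nu$. In the reduction (6) about any $s_0$, constant multiplicity means $\mathsf M(s,E(s))=0$. At $s_0$ the derivative $\partial_E\mathsf M$ is minus the positive form $\langle u,Qu\rangle$. The implicit function theorem, applied to $\operatorname{tr}\mathsf M$, shows that $E(s)$ is smooth. Equation (6) then supplies a smooth orthonormal basis

$$f_a=e^{-iE(t-\tau_s)}u_a,\qquad a=1,\dots,\nu .$$

A dot will denote $\partial_s$ at a fixed point. Each $\dot f_b$ solves (2), and

$$\dot f_b=e^{-iEt'}\left(\dot u_b+iE\dot\tau u_b-i\dot E\,t'u_b\right).$$

We define $\mathcal A_{ab}=i(f_a,\dot f_b)_{\tau_s}$. By (9),

$$\mathcal A_{ab}=i\langle u_a,Q(\dot u_b+iE\dot\tau u_b)\rangle+i\dot E\,\langle u_a,Nu_b\rangle .\tag{10}$$

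This matrix is Hermitian. To see it, differentiate $(f_a,f_b)=\delta_{ab}$ with the section held fixed. No wall term arises, because the integrand vanishes there. A unitary change of basis $G(s)$ sends $\mathcal A$ to $G^{-1}\mathcal AG+iG^{-1}\dot G$. Hence $\mathcal A$ is a $U(\nu)$ connection on the bundle of levels. Its definition involves only solutions and sections, so it is independent of the coordinate $t$.

The derivative $\dot f_b$ violates the boundary condition. If the wall has outward normal velocity $v$ with respect to $s$, then differentiating $f_b|_{\partial B_s}=0$ gives $\dot f_b=-v\,\partial_nf_b$. Inserting this in (8), we obtain the exact dependence on the synchronization:

$$\mathcal A^{\tau'}_{ab}-\mathcal A^{\tau}_{ab}=-\oint_{\partial B}(\tau'-\tau)\,v\;\partial_n\bar f_a\,\partial_nf_b .\tag{11}$$

For a simple level, $|\partial_nf|^2$ is the pressure on the wall. So (11) is minus the work done on the wall, with each element weighted by its delay. Only the wall values of $\tau$ matter.

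## 4 Geometric Phase and Slow Transport

We now show that (10) describes the true evolution. Let $(B_s,\tau_s)$ be a smooth circuit, equal to $(B_0,\tau_0)$ for $s\le0$ and for $s\ge1$, and choose the same constant basis $f_a$ in these two ranges. Transport at speed $\epsilon$ means solving (2), with Dirichlet conditions, in the world tube

$$t=s/\epsilon+\tau_s(x),\qquad x\in B_s .\tag{12}$$

In the past the solution is $\sum_b c_bf_b$.

**Approximate solutions.** For small $\epsilon$, $(s,x)$ are coordinates on the tube, in which

$$\partial_t=\frac{\epsilon}{1+\epsilon\dot\tau}\,\partial_s,\qquad D=\nabla+A_\tau\partial_t .$$

Write $\psi=e^{-i\varphi(s)/\epsilon}u(s,x)$ with $\varphi(s)=\int_0^sE$, and put $X=\partial_s+iE\dot\tau$. On $u$ the two operators act as

$$\partial_t\to-iE+\epsilon X+O(\epsilon^2),\qquad D\to\mathcal D+\epsilon A_\tau X+O(\epsilon^2).$$

Since $\dot A_\tau=-d\dot\tau$, we have $[X,\mathcal D]=-i\dot EA_\tau$. The operator in (2) therefore has the Taylor expansion

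$$P+\epsilon\mathcal L_1+\epsilon^2\mathcal L_2+\cdots,\qquad \mathcal L_1=-i\,(QX+\dot EN).\tag{13}$$

The $\mathcal L_l$ are differential operators in $(s,x)$ with smooth coefficients.

We look for $u=\sum_j\epsilon^ju^{(j)}$, with each term vanishing on $\partial B_s$ and

$$Pu^{(j)}=-\sum_{l=1}^{j}\mathcal L_l\,u^{(j-l)} .\tag{14}$$

Write $u^{(j)}=\sum_bc^{(j)}_bu_b+w^{(j)}$, where $w^{(j)}$ is $L^2$-orthogonal to the $u_b$ and $w^{(0)}=0$. By the Fredholm alternative, (14) determines a smooth $w^{(j)}$ provided its right side is orthogonal to every $u_a$. For $j=1$, equations (10) and (13) turn this condition into

$$\dot c^{(0)}=i\mathcal A\,c^{(0)} .\tag{15}$$

At order $j+1$ the condition is the same equation for $c^{(j)}$, with a source made of terms already determined. All orders can thus be solved, starting from $c^{(0)}=c$ and $c^{(j)}=0$, $j\geq 1$, in the past.

For $s\le0$ and $s\ge1$ the full operator is $P-i\epsilon Q\partial_s+\epsilon^2N\partial_s^2$, with coefficients independent of $s$. By induction on $j$, $w^{(j)}=0$ and $c^{(j)}$ is constant in each of these ranges.

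Let $\psi_p$ be the approximation truncated at order $\epsilon^p$. It satisfies the boundary condition exactly, and it lies in $\mathcal H_{E(0)}(B_0)$ before and after the motion. It solves (2) up to a source that is uniformly $O(\epsilon^{p+1})$ and is supported in $0\le s\le1$.

**The error.** Condition (3) is open and convex. A partition of unity in $s$ therefore gives a smooth family $\Lambda_s$ satisfying it, constant before and after the motion. Introduce the time $T=t-\Lambda_s(x)$, and coordinates $y$ mapping $B_s$ onto a fixed ball.

Since $\epsilon T=s+\epsilon(\tau_s-\Lambda_s)$, the metric coefficients are smooth functions of $(\epsilon T,y,\epsilon)$. At $\epsilon=0$ they are those of a box at rest, with spacelike sections. For small $\epsilon$ the slices of constant $T$ are thus spacelike, and the wall is timelike.

Under these conditions the Dirichlet problem with a smooth source vanishing in the past has a unique smooth solution vanishing in the past [18]. So the exact solution $\psi$ exists, and $\chi=\psi-\psi_p$ obeys an equation of the form

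$$\partial_T(\sigma\,\partial_T\chi+\beta\cdot\nabla\chi)+\nabla\cdot(\beta\,\partial_T\chi)+K_\epsilon\chi=\mathcal R,\qquad \mathcal R=O(\epsilon^{p+1}).$$

The coefficients are real and their $T$ derivatives are $O(\epsilon)$. The function $\sigma$ has a positive lower bound. The operator $K_\epsilon$ is symmetric, and it is uniformly coercive on $H^1_0$ because it is an $O(\epsilon)$ perturbation of the pulled back $K$.

Multiply by $\partial_T\bar\chi$, integrate, and take the real part. The terms containing $\beta$ without a $T$ derivative cancel. The energy $\mathcal E=\int(\sigma|\partial_T\chi|^2+\bar\chi K_\epsilon\chi)\,d^3y$ therefore satisfies

$$\frac{d\mathcal E}{dT}\le C\epsilon\,\mathcal E+C\|\mathcal R\|\,\mathcal E^{1/2}.$$

The motion lasts a time $O(1/\epsilon)$, so Gronwall's inequality gives $\mathcal E^{1/2}=O(\epsilon^p)$. Afterwards $\mathcal E$ is the conserved Killing energy. We have proved:

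**Theorem 1.** *Let $E(s)$ be a level of constant multiplicity along a circuit of synchronized boxes in any space-time (1). The solution equal to $\sum_bc_bf_b$ before the motion is, after it,*

$$\psi=e^{i\delta}\sum_a(Wc)_af_a+O(\epsilon)\tag{16}$$

*in the energy norm, where*

$$W=\mathcal P\exp\left(i\int_0^1\mathcal A\,ds\right),\qquad \delta=-\frac1\epsilon\int_0^1\big(E(s)-E(0)\big)\,ds ,$$

*and $\mathcal A$ is given by (10). The part of $\psi$ outside the level, including its negative frequency part, is $O(\epsilon^p)$ for every $p$.*

For a simple level we write $W=e^{i\gamma}$. If $E$ is constant then $\delta=0$, and interference with a box left at rest measures $\gamma$ directly.

## 5 Geometric Phases without Twist

Suppose that $F=0$. Each box then has an *Einstein synchronization*, defined by $d\tau=A$ and normalized by $\int_B\tau=0$. For it $A_\tau=0$, the operator $P$ is real, and $\dot\tau$ is independent of $x$. In a real basis, (10) becomes

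$$\mathcal A_{ab}=-E\dot\tau\,\delta_{ab}+i\left(2E\langle u_a,\dot u_b\rangle+\dot E\langle u_a,u_b\rangle\right).$$

The bracket is a real antisymmetric matrix.

Let $C$ be a closed curve $x_s\in B_s$. Integrating $\frac{d}{ds}\tau_s(x_s)=\dot\tau+A(\dot x_s)$ gives $\int_0^1\dot\tau\,ds=-\oint_CA$. At constant energy, therefore,

$$W=\exp\left(iE\oint_CA\right)O,\qquad O\in O(\nu).\tag{17}$$

For a simple level, $O=\pm1$ is the sign acquired by the real eigenfunction around the circuit. Both factors in (17) are then invariant under deformations of the circuit that keep $E$ a simple level.

Consider now the spinning string,

$$V=1,\qquad A=-4J\,d\theta,\qquad k=d\rho^2+\alpha^2\rho^2d\theta^2+dz^2 .$$

Rotate a box about the string through an angle $\vartheta(s)$ running from $0$ to $2\pi$. Let $E$ be a simple level, and let $u_0$ be the real eigenfunction for $J=0$, normalized by $2E\|u_0\|^2=1$. With Einstein synchronization, (17) gives $\gamma=-8\pi JE$. This is the value of [5], up to the sense of circulation.

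Suppose instead that all parts of the wall are rotated at equal values of $t$, so that $\tau=0$. The initial mode is $u=e^{-4iJE\theta}u_0$. The later modes are its rotations, so $\dot u=-\dot\vartheta\,\partial_\theta u$ and $\mathcal A=-i\dot\vartheta\,\langle u,Q\,\partial_\theta u\rangle$. From (5),

$$
\begin{aligned}
\langle u,Q\,\partial_\theta u\rangle&=\left\langle u_0,\Big(2E+\frac{8iJ}{\alpha^2\rho^2}\,\partial_\theta\Big)(\partial_\theta-4iJE)\,u_0\right\rangle\\
&=-4iJE-8iJ\left\|\frac{\partial_\theta u_0}{\alpha\rho}\right\|^2 .
\end{aligned}\tag{18}
$$

The terms with a single derivative integrate to zero, because $u_0$ is real and vanishes on the wall. Let $p_\theta^2=\|\partial_\theta u_0/\alpha\rho\|^2/\|u_0\|^2$ denote the mean square momentum along the circuit. We conclude:

**Theorem 2.** *For a simple level of any box rotated once around a spinning string,*

$$\gamma=-8\pi JE\qquad\text{(Einstein synchronization)},$$

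$$\gamma=-8\pi J\left(E+\frac{p_\theta^2}{E}\right)\qquad\text{(walls moved at equal }t).\tag{19}$$

*The phase for any other synchronization follows from (11).*

The quantity (18) is the matrix element $\langle\Psi|\mathcal L_R\Psi\rangle$ of [5], taken on a surface of constant $t$. Only its first term appears there. The second term is nonzero whenever $J\ne0$, and it does not decrease when the transport is made slower. For the massless ground state of a shrinking ball, isotropy gives $p_\theta^2/E^2\to1/3$, so the ratio of the two phases tends to $4/3$. Theorem 2 also holds in the region $\rho<4|J|/\alpha$, which was excluded in [5].

There is an elementary check of (19). Take $ds^2=-(dt-A\,dx)^2+dx^2$ on a circle of length $l$, with $A$ constant, and put walls at $x=vt$ and $x=vt+l_0$. At equal inertial time $t-Ax$ their separation is $l_0/(1-vA)$. A massless mode therefore has frequency $E(1-vA)+O(v^2)$. The trip takes the inertial time $l/v-Al$, so the total phase is

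$$-El/v+2EAl+O(v).$$

Its geometric part is twice $E\oint A$, as (19) requires when $p_\theta=E$.

## 6 Geometric Phases with Twist

When $F\neq0$ there is no Dirac phase factor, but (10) can still be evaluated for small boxes. Work in an oriented region and define the twist vector $\omega$ by $F_{ij}=2\epsilon_{ijl}\,\omega^l$.

Take a point $x$ where $\omega\ne0$, and an oriented orthonormal frame with $e_3=\omega/|\omega|$. In the corresponding normal coordinates $y$ of $k$, consider the boxes

$$y=r(1+rS)z,\qquad |z|\le1,\tag{20}$$

where $S$ is a real symmetric traceless matrix. Synchronize them *radially*: $\tau(y)$ is the integral of $A$ along the geodesic from the center to $y$. Then $A_\tau=\omega\times y+O(|y|^2)$, while $k_{ij}=\delta_{ij}+O(|y|^2)$.

Put $\tilde E=rE$ and $L=-iz\times\nabla_z$. In the variable $z$, the operator $r^2P$ is smooth in $r$ through $r=0$, and

$$r^2P=-\Delta_z-\tilde E^2+2r\left(S^{ij}\partial_i\partial_j-\tilde E\,\omega\cdot L\right)+O(r^2).\tag{21}$$

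The rescaled volume density is $1+O(r^2)$.

Let $\kappa$ be a positive zero of the spherical Bessel function $j_\ell$. Different $j_\ell$ have no common positive zero [19]. So the Dirichlet kernel $\mathcal V$ of $-\Delta_z-\kappa^2$ is a single multiplet of angular momentum $\ell$. With $\tilde E=\kappa+r\eta$, the reduction (6) gives

$$\mathsf M=-2\kappa r\,\big(\eta-H+O(r)\big),\qquad H=-\omega\cdot L+\kappa^{-1}\,\Pi\,S^{ij}\partial_i\partial_j\,\Pi .\tag{22}$$

The matrix $\mathsf M/r$ is smooth and Hermitian. Applying the implicit function theorem to its determinant, each simple eigenvalue $\eta_0$ of $H$ yields a simple level

$$E=\kappa/r+\eta_0+O(r).$$

The rescaled eigenfunction is smooth in all parameters down to $r=0$, where it is the eigenvector of $H$. These statements are uniform on compact sets of parameters.

### Transport of a small ball

Set $S=0$. The eigenvalues of $H$ are $-\mu|\omega|$, with $\mu=-\ell,\dots,\ell$, and we denote the eigenvectors by $\phi_\mu$. This is the familiar coupling of angular momentum to rotation [20].

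Move the center around a closed curve $C$ on which $\omega\neq0$, keeping $r$ fixed and choosing the frame periodic. Let $\Omega$ be the angular velocity of the frame relative to parallel transport in $k$. The covariant derivative of $\exp_x^{-1}$ with respect to $x$ is minus the identity, up to $O(|y|^2)$. Also, $\tau=0$ and $d\tau=A$ at the center. At a fixed point of $\Sigma$ we therefore have

$$\dot z=-\dot x/r-\Omega\times z+O(r),\qquad \dot\tau=-A(\dot x)+r\,\lambda\cdot z+O(r^2),\tag{23}$$

for some vector $\lambda(s)$.

Write $u=\tilde u(z)/r$ and

$$\tilde Q=rQ=2\tilde E+2r\,\omega\cdot L+O(r^2),$$

so that $\langle\tilde u,\tilde Q\tilde u\rangle=1$ in the rescaled measure. The terms displayed in (21) commute with $\Pi$ when $S=0$. By (6), $\tilde u$ then lies in $\mathcal V$ up to $O(r^2)$, so it has parity $(-1)^\ell$ to that accuracy. Fixing its phase by $\langle\phi_\mu,\tilde u\rangle>0$ makes it periodic, and gives $\partial_s\tilde u=O(r)$ at fixed $z$.

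Since $\mathcal A$ is real, (10) reads

$$\mathcal A=-\operatorname{Im}\langle\tilde u,\tilde Q\,(\partial_s+\dot z\cdot\nabla_z)\tilde u\rangle-E\operatorname{Re}\langle\tilde u,\tilde Q\,\dot\tau\,\tilde u\rangle .$$

Now insert (23). The operators $\dot x\cdot\nabla_z$ and $\lambda\cdot z$ are odd, so their matrix elements are $O(r^2)$. With their prefactors they contribute $O(r)$. Since $(\Omega\times z)\cdot\nabla_z=i\,\Omega\cdot L$, the rotation contributes $\mu\Omega_3+O(r)$. The constant part of $\dot\tau$ contributes exactly $EA(\dot x)$. The remainders are $O(r)$, and we obtain:

**Theorem 3.** *Let a radially synchronized ball of small optical radius $r$ be carried around a curve $C$ on which the twist is nonzero. The level $E=\kappa/r-\mu|\omega|+O(r)$ is simple, and its geometric phase is*

$$\gamma=\oint_CEA+\mu\,\Theta+O(r),\qquad \Theta=\oint_Ck(e_2,\nabla e_1).\tag{24}$$

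*Up to sign, $\Theta$ is the holonomy angle of the planes orthogonal to the twist, for the connection induced by $k$.*

As an example, take the Kerr metric with mass $M$ and angular momentum $J>0$. In the equatorial plane, at Boyer-Lindquist radius $R>2M$,

$$V^2=1-\frac{2M}{R},\qquad A=-\frac{2J\,d\phi}{R-2M},\qquad k=\frac{R^2\,dR^2}{\Delta_KV^2}+\frac{\Delta_K\,d\phi^2}{V^4},$$

where $\Delta_K=R^2-2MR+J^2/M^2$. The twist is nonzero and normal to this plane, so $e_1$ and $e_2$ can be taken radial and azimuthal. For a circle,

$$\Theta=2\pi\,k_{RR}^{-1/2}\,\partial_R\sqrt{k_{\phi\phi}},$$

and (24) becomes

$$\gamma=-\frac{4\pi JE}{R-2M}+2\pi\mu\,\frac{R(R-2M)(R-3M)-2J^2/M}{[R(R-2M)]^{3/2}}+O(r).\tag{25}$$

### When the phase is topological

The phase (25) varies with the circuit. In view of (11), however, a different synchronization might conceivably remove such variation altogether. We now show that twist rules this out.

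A *synchronization rule* assigns a function $\tau_B$ to each box, smoothly along smooth families. We call the rule *topological* if it has the following property for every $E$. Among the boxes having $E$ as a simple level, the factor $e^{i\gamma}$ of a circuit depends only on its homotopy class. By (17), Einstein synchronization is topological when $F=0$.

Suppose that $\omega\ne0$ at one point. Keep the center of the boxes (20) at that point, take $\ell=1$, and vary $S$.

Use the real orthonormal basis $\xi_l\propto z_l\,j_1(\kappa|z|)/|z|$ of $\mathcal V$. When extended by zero, $\xi_l$ has Fourier transform equal to $p_l$ times a radial function. The tensor $\int\partial_i\xi_l\,\partial_j\xi_m$ is therefore isotropic and totally symmetric. Its trace on $i,j$ is $\kappa^2\delta_{lm}$, so

$$\int\partial_i\xi_l\,\partial_j\xi_m=\frac{\kappa^2}{5}\left(\delta_{ij}\delta_{lm}+\delta_{il}\delta_{jm}+\delta_{im}\delta_{jl}\right).$$

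Thus $H=-|\omega|L_3-\tfrac{2\kappa}{5}S$. Up to a multiple of the identity, the second term is an arbitrary real symmetric matrix. For $q\in\mathbb R^3$ we choose $S(q)$ so that, up to such a multiple,

$$H(q)=-|\omega|L_3+\begin{pmatrix}0&0&q_1\\0&0&q_2\\q_1&q_2&q_3-|\omega|\end{pmatrix}.\tag{26}$$

At $q=0$ the vectors $(\xi_1+i\xi_2)/\sqrt2$ and $\xi_3$ share the eigenvalue $-|\omega|$. The third eigenvalue is $+|\omega|$. This separation is where the twist is needed. On the lower pair, the perturbation is

$$\begin{pmatrix}0&(q_1-iq_2)/\sqrt2\\(q_1+iq_2)/\sqrt2&q_3\end{pmatrix}+O(|q|^2).$$

The traceless part of the linear term is $\vec n\cdot\vec\sigma$, where $\vec\sigma$ are the Pauli matrices and

$$\vec n=\left(q_1/\sqrt2,\;q_2/\sqrt2,\;-q_3/2\right).$$

The map $q\mapsto\vec n$ is invertible. On a sufficiently small sphere $|q|=q_0$, the $O(|q|^2)$ terms can thus be switched off without closing the gap. The lowest eigenvalue of $H(q)$ is simple on this sphere, and its eigenvectors form the Hopf bundle, with Chern number $\pm1$ [6, 14].

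Fix such a $q_0$. By (22), for small $r$ this eigenvalue gives a simple level at every point of the sphere. The function

$$1/E=\frac{r}{\kappa+r\,\eta(r,q)}$$

is smooth, vanishes at $r=0$, and has $r$ derivative $1/\kappa$ there. For each sufficiently large $E$ we can therefore solve for a smooth function $r(q)$. This produces a sphere of boxes that all have $E$ as a simple level.

Shrinking $r(q)$ to zero deforms their bundle of levels continuously into the eigenbundle of $H(q)$. Its Chern number is consequently $\pm1$.

Every synchronization rule makes (10) a unitary connection on this same bundle. Sweep the sphere by circles of latitude from one pole to the other. By Stokes' theorem, $e^{i\gamma}$ winds once around the unit circle. All these circuits are contractible, so the rule is not topological. We have proved:

**Theorem 4.** *A space-time (1) admits a topological synchronization rule if and only if its twist vanishes identically.*

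*More precisely, suppose the twist is nonzero at a point. Then any neighborhood of that point contains, for every sufficiently large $E$, a sphere of boxes on which $E$ is a simple level with Chern number $\pm1$. For every synchronization rule, contractible circuits on this sphere realize every value of $e^{i\gamma}$.*

## 7 Discussion

The geometric phase of a confined Klein-Gordon particle exists on every stationary space-time, and it follows from the wave equation with a controlled error. It is the holonomy of the Klein-Gordon product taken on the sections along which the walls are moved. Without twist, Einstein synchronization makes it topological and gives the result of Corichi and Pierri. With twist, no synchronization rule does so. Their hypothesis is thus unnecessary for the existence of the phase, but it is exactly the condition for the phase to be of Aharonov-Bohm type.

The stress term in (19) has relative size $p_\theta^2/E^2$, which explains its absence from non-relativistic treatments. It is nevertheless of the same order as the kinetic part of $E$. A relativistic prediction for a transported box must therefore specify how its walls are synchronized.

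Two limitations should be kept in mind. First, the walls are ideal and follow prescribed world lines in a region where the Killing field is timelike. Any phase of the material walls, whose stresses balance the pressure of the particle, is not included. Second, the constants in Theorem 1 depend on the circuit and on the distance to neighboring levels. In section 6 the limit $\epsilon\to0$ is taken at fixed $r$ and fixed nonzero twist, and no uniformity is claimed as either tends to zero.
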